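\documentclass[onecolumn,prd,aps,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{\mathbf{q}}

\begin{document}
\title{Disorder-Induced Repulsion between Dirichlet Boundaries\\
in the Random-Field Landau-Ginzburg Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pure fluctuating medium pulls two identical boundaries together. It has been
proposed, from an approximate treatment, that a quenched random field can
reverse this force. We prove the reversal for the interacting lattice
Landau-Ginzburg model in a Dirichlet slab of thickness $L$, working with the
exact quenched free energy. For any positive mass and weak coupling $\lambda$,
the ratio of the force to its Gaussian value converges to a Mittag-Leffler
function of $\lambda\sigma^2L^{\nu}$, where $\sigma^2$ is the variance of the
disorder. Here $\nu=3/2$ for a delta-correlated field in $d=2$ and for a
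columnar field in $d=3$, and $\nu=2$ for a layered field. In each case the
force becomes repulsive. For a delta-correlated field in any dimension, with
any rescaled coupling and small hopping, we show that the force changes sign
at least $\lfloor 3(L-1)/10\rfloor$ times as $\sigma$ grows. The effect needs
both disorder and self-interaction, and it does not follow the parity rule
proposed earlier.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Boundaries immersed in a fluctuating medium feel a force, whether the
fluctuations are quantum \cite{casimir} or thermal \cite{fdg,review}. For
mirror-image boundaries in a pure medium, reflection positivity makes this
force attractive \cite{kk,bachas}. A quenched random field breaks the
reflection symmetry in each sample, so that this argument no longer applies.

Rodr\'iguez-Camargo, Saldivar and Svaiter \cite{rss} considered the
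random-field Landau-Ginzburg model with square mass $m^2>0$ between Dirichlet
plates. They proposed that the disorder strength $\sigma$ controls the sign of
the force, through the parity of $\lfloor m^2/\sigma^2\rfloor$. Their argument
expands the quenched free energy in moments of the partition function, makes a
Gaussian approximation in each moment, and retains one term. Heymans
\emph{et al.} \cite{heymans} extended this approach to an $O(2)$ model and
removed an ansatz on the replicated fields. We know of no estimate of the
terms that the approach discards.

The aim of this work is to determine the sign from the exact quenched free
energy. We first bound the remainder of perturbation theory at every order.
This allows us to truncate the series at an order comparable to $L$, where the
error is much smaller than the force. We then bound all the remaining graphs
and sum those that survive in a scaling limit. An expansion in the hopping
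parameter treats arbitrary dimension.

Other sign changes are known. In Ref.~\cite{sd} a crossover from attraction to
repulsion was found in pure films with unequal surfaces. In Ref.~\cite{toldin}
a similar crossover was simulated with one homogeneous and one disordered wall.
Frozen charges or dipoles give repulsion between dissimilar dielectrics
\cite{charge,lu}. For identical walls with random surface fields,
Refs.~\cite{mvdd1,mvdd2} found attraction. In our setting the walls are
identical and the disorder is in the bulk. Our main results are the scaling
law (\ref{main1}) and the alternation of signs (\ref{main2}). To our knowledge
they give the first proof that a bulk random field can make identical walls
repel. They confirm the qualitative proposal of Ref.~\cite{rss}, and they
replace its parity rule by a law that involves the coupling and the thickness.

Several tools come from earlier work. The graphs for the quenched average are
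those of Refs.~\cite{aim,ps}. Langevin dynamics was used to generate
perturbation theory in Ref.~\cite{pw}, and to bound its remainder in
Ref.~\cite{szz}. The dominance of ladders near a two-particle threshold is
familiar from weakly coupled pure models \cite{de}. The recursion of
Sec.~\ref{sec:hop} is a second-order form of the cavity method for disordered
chains \cite{wm,lmr}. Unlike Ref.~\cite{rss}, we keep a lattice cutoff
throughout.

Section~\ref{sec:model} defines the model and gives the remainder estimate.
Section~\ref{sec:weak} treats weak coupling and Sec.~\ref{sec:hop} treats
small hopping. Section~\ref{sec:con} contains the conclusions. The lattice
spacing and $k_BT$ are set to one.

\section{Lattice Landau-Ginzburg model with a random field}\label{sec:model}

Let $d\ge2$ and let $x=(x_\parallel,z)$ run over
$\Lambda=(\mathbb Z/N\mathbb Z)^{d-1}\times\{1,\dots,L-1\}$. The field
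vanishes on the planes $z=0$ and $z=L$. The action is
\begin{equation}
S=\tfrac12(\varphi,A\varphi)+\lambda V+\sum_x h(x)\varphi(x),\qquad
A=-\Delta+m^2,\qquad V=\frac1{4!}\sum_x\varphi(x)^4,
\end{equation}
with $m>0$ and $\lambda\ge0$. The random field $h$ depends on $z$ and on $r$
of the lateral coordinates. At distinct values of these $r+1$ coordinates it
takes independent centered Gaussian values of variance $\sigma^2$. The case
$r=d-1$ is the delta-correlated field of Ref.~\cite{rss}. The case $d=3$,
$r=1$ is a columnar field, and $r=0$ is a layered field.

We write $\langle\cdot\rangle$ for the thermal average, with semicolons for
cumulants, and $\E$ for the disorder average. With
$Z=\int\prod_xd\varphi(x)\,e^{-S}$, the force per unit area is defined by
\begin{equation}\label{force}
W(L)=\lim_{N\to\infty}N^{1-d}\,\E\ln Z,\qquad
W_b=\lim_{L\to\infty}\frac{W(L)}L,\qquad
f(L)=W(L+1)-W(L)-W_b .
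\end{equation}
Negative $f$ means attraction. By the moment bound proved below, switching off
one bond changes $\E\ln Z$ by a bounded amount. Both limits therefore exist,
by the usual subadditivity argument.

Two cases are elementary. For $\sigma=0$ the transfer matrix is positive, so
$W$ is convex and $f\le0$. For $\lambda=0$, define
\begin{equation}
2\cosh\omega(\q)=2+m^2+\sum_{i=1}^{d-1}2(1-\cos q_i),\qquad
\kappa=\omega(0),\qquad s=\sinh\kappa .
\end{equation}
At lateral momentum $\q$ the determinant of $A$ is
$\sinh(L\omega)/\sinh\omega$, and the trace of $A^{-1}$ is the derivative of
its logarithm with respect to $m^2$. Up to terms affine in $L$,
\begin{equation}\label{gauss}
W(L)=-\frac12\int\frac{d^{d-1}\q}{(2\pi)^{d-1}}\ln\bigl(1-e^{-2\omega L}\bigr)
+\frac{\sigma^2}2\int\frac{d^r\q}{(2\pi)^r}\,
\frac{L}{\sinh\omega\,(e^{2\omega L}-1)} .
\end{equation}
Momenta run over the Brillouin zone, and in $r$-dimensional integrals the
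other components are zero. Both terms decrease strictly to zero as $L$ grows.
Hence the Gaussian force, which we call $f_0(L)$, is negative for every
$\sigma$. Repulsion requires both $\sigma>0$ and $\lambda>0$.

We now estimate the remainder of the expansion in $\lambda$. The letter $K$
denotes constants, which may change from line to line. They depend only on
$d$, $m$ and an upper bound for $\sigma$, unless we say otherwise. Consider
the Langevin equation
\begin{equation}\label{langevin}
d\varphi=-\Bigl(A\varphi+\frac\lambda6\varphi^3+h\Bigr)dt+\sqrt2\,dB,
\qquad\varphi(0)=0,
\end{equation}
with independent Brownian motions $B(x,t)$. Since $S$ is strictly convex, for
fixed $h$ the law of $\varphi(t)$ tends to the Gibbs measure. Put
\begin{equation}
(\mathcal GF)(t)=\int_0^te^{-(t-t')A}F(t')\,dt',\qquad
\|F\|_p=\sup_{x,t}\bigl(\E|F(x,t)|^p\bigr)^{1/p},
\end{equation}
where $\E$ also averages over $B$. The entries of $e^{-tA}$ are nonnegative
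and its row sums are at most $e^{-m^2t}$. This remains true when some
off-diagonal entries of $A$ are reduced in modulus. Thus
$\|\mathcal GF\|_p\le m^{-2}\|F\|_p$.

Suppose that $\psi$ solves Eq.~(\ref{langevin}) with an extra term $R\,dt$ on
the right. Then
\begin{equation}
\partial_t(\varphi-\psi)=-\Bigl[A+\frac\lambda6
(\varphi^2+\varphi\psi+\psi^2)\Bigr](\varphi-\psi)-R .
\end{equation}
The potential added to $A$ is nonnegative. The Feynman-Kac formula gives
$|\varphi-\psi|\le\mathcal G|R|$, and so
\begin{equation}\label{compare}
\|\varphi-\psi\|_p\le m^{-2}\|R\|_p .
\end{equation}
Let $\varphi_0$ be the solution for $\lambda=0$. It is a centered Gaussian
field of bounded variance, so $\|\varphi_0\|_p\le K\sqrt p$. Taking
$\psi=\varphi_0$ and $R=\lambda\varphi_0^3/6$ shows that, for each $\lambda$,
all moments of $\varphi$ are bounded uniformly in $t$ and $\Lambda$.

To go to order $n$, define
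\begin{equation}
\varphi_k=-\frac16\,\mathcal G\sum_{k_1+k_2+k_3=k-1}
\varphi_{k_1}\varphi_{k_2}\varphi_{k_3},\qquad
\psi=\sum_{k=0}^{n-1}\lambda^k\varphi_k .
\end{equation}
The field $\varphi_k$ is a sum over at most $8^k$ ternary trees, each with
$2k+1$ leaves $\varphi_0$. H\"older's inequality gives
\begin{equation}
\|\varphi_k\|_{12}\le K^k\|\varphi_0\|_{12(2k+1)}^{2k+1}\le K(Kn)^k,
\qquad k<n .
\end{equation}
The residual $R$ consists of the terms of order at least $\lambda^n$ in
$\lambda\psi^3/6$. If $\lambda n$ is below a small constant, summing a
geometric series gives $\|\psi\|_4\le K$ and $\|R\|_4\le(K\lambda n)^n$. The
terms of order at least $\lambda^n$ in $\E\psi^4$ obey the latter bound as
well. By Eq.~(\ref{compare}), $\E\varphi(x,t)^4$ lies within $(K\lambda n)^n$
of a polynomial in $\lambda$ of degree less than $n$, whose coefficients are
bounded in $t$.

Let $t\to\infty$ along a subsequence on which these coefficients converge, and
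integrate $\partial_\lambda\E\ln Z=-\E\langle V\rangle$. The error is
$O(\lambda^{n+1})$, so the resulting polynomial is the Taylor polynomial of
$\E\ln Z$. All bounds are uniform in $N$, and we obtain
\begin{equation}\label{remainder}
\Bigl|W(L)-\sum_{j=0}^n\lambda^jW_j(L)\Bigr|\le L\,(K\lambda n)^n
\qquad\text{whenever }K\lambda n\le1 .
\end{equation}
For $j\geq1$ the coefficient $W_j$ is the limit of
$N^{1-d}(-1)^j\E\langle V;\dots;V\rangle/j!$, with $j$ entries, evaluated at
$\lambda=0$. This limit exists by the graph representation given next.

\section{Fluctuation-induced force at weak coupling}\label{sec:weak}

In this section $r\in\{0,1\}$, the mass $m>0$ is arbitrary, and
\begin{equation}
\nu=2-\frac r2,\qquad
\gamma=\frac{\sigma^2}{2^{3+2r}\,s^{3-r/2}},\qquad
X=\gamma\lambda L^\nu .
\end{equation}
We shall let $L\to\infty$ with $X$ bounded. Define
\begin{equation}
D_j(k)=W_j(k+1)-2W_j(k)+W_j(k-1),\qquad f_j(L)=-\sum_{k>L}D_j(k).
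\end{equation}
The sum converges by Eq.~(\ref{Dbound}) below. Hence
$f_j(L)=W_j(L+1)-W_j(L)-\lim_kW_j(k)/k$. Applying Eq.~(\ref{remainder}) to the
three terms of $f$ gives
\begin{equation}\label{fremainder}
\Bigl|f(L)-\sum_{j=0}^n\lambda^jf_j(L)\Bigr|\le(2L+2)(K\lambda n)^n .
\end{equation}

To represent $D_j(k)$ by graphs, take the slab with layers $1,\dots,k$, where
$k\ge3$. Add $uO+u'O'$ to the action, with
$O=\frac12\sum_{x_\parallel}\varphi(x_\parallel,1)^2$ and
$O'=\frac12\sum_{x_\parallel}\varphi(x_\parallel,k)^2$. Sending $u$ or $u'$ to
infinity removes the corresponding layer. For $j=0$ it also produces a
divergent constant, which cancels in the mixed difference. Therefore
\begin{equation}\label{Dj}
D_j(k)=\frac{(-1)^j}{j!}\int_0^\infty\!du\int_0^\infty\!du'\,
\lim_{N\to\infty}N^{1-d}\,
\E\langle O;O';\underbrace{V;\dots;V}_{j}\rangle_{\lambda=0}.
\end{equation}

At fixed $h$ the field in Eq.~(\ref{Dj}) is Gaussian, with a covariance
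$\tilde G$ and mean $-\tilde Gh$. Let $\tilde C$ be the disorder covariance of
this mean. By Wick's theorem the cumulant is a sum over graphs with two
vertices $o,o'$ of degree two and $j$ vertices of degree four. There are
$2j+2$ lines, each equal to $\tilde G$ or $\tilde C$, and \emph{the
$\tilde G$-lines alone connect all the vertices}. Since $\tilde G$ decays
exponentially and $\tilde C$ is bounded, each graph has a limit per unit area
as $N\to\infty$. The same holds for the graphs of $W_j$. Including the factor
$1/j!$, the combinatorial weights add up to at most
\begin{equation}\label{count}
2^{2j+2}\,\frac{(4j+3)!!}{j!}\le K^{j+1}(j+1)^j .
\end{equation}

One graph is special. In the \emph{ladder}, the vertices form a chain from $o$
to $o'$, and consecutive vertices are joined by one $\tilde G$-line and one
$\tilde C$-line. It arises from $j!\,(4!)^j\,2^2$ pairings, so its weight is
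exactly one.

Let $G$ and $C$ be the propagators on the whole of $\mathbb Z^d$, with
$u=u'=0$, and put $J=(2d+m^2)^{-1}$. The propagator $\tilde G$ is a sum over
walks in the slab. Each visit contributes $J$ in the interior, $J/(1+Ju)$ in
layer $1$, and $J/(1+Ju')$ in layer $k$. Hence $0\le\tilde G\le G$ and
$0\le\tilde C\le C$. Each of the two lines at $o$ gains a further factor
$(1+Ju)^{-1}$, and likewise at $o'$. A graph $\mathfrak g$ is thus bounded by
\begin{equation}\label{udom}
(1+Ju)^{-2}(1+Ju')^{-2}\,I_{\mathfrak g}(k-1).
\end{equation}
Here $I_{\mathfrak g}(\ell)$ is the same graph built from $G$ and $C$, with
$o$ at the origin, $o'$ summed over the plane $z=\ell$, and the other vertices
summed over $\mathbb Z^d$.

The lateral Fourier transform of $G$ is $e^{-\omega|z|}/(2\sinh\omega)$, and
\begin{equation}
C(x)=\sigma^2\int\frac{d^r\q}{(2\pi)^r}\,e^{i\q\cdot x_\parallel}\,
\frac{|z|+\coth\omega}{4\sinh^2\omega}\,e^{-\omega|z|}.
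\end{equation}
Since $\omega(\q)\ge\kappa+\q^2/K$, it follows that
\begin{equation}\label{lines}
\sum_{x_\parallel}G(x)=\frac{e^{-\kappa|z|}}{2s},\qquad
C(x)\le K(1+|z|)^{\nu-1}e^{-\kappa|z|}.
\end{equation}
Let $0<\epsilon\le\epsilon_0=\min(\kappa/2,1)$. We claim that
\begin{equation}\label{graph}
I_{\mathfrak g}(\ell)\le K^{j+1}\,\epsilon^{1-\nu(j+1)}\,
e^{-2(\kappa-\epsilon)\ell}\times
\begin{cases}1&\text{for the ladder,}\\
\epsilon^{1/2}&\text{for every other graph.}\end{cases}
\end{equation}

To prove this, choose a spanning tree of $G$-lines. It has $j+1$ lines, and
$j+1$ lines lie outside it. Let $\pi$ be the path from $o$ to $o'$ in the
tree. When the lines of $\pi$ are deleted, $o$ and $o'$ are the only vertices
of odd degree. They are therefore still joined by a simple path $\pi'$. Along
each path the vertical displacements add up to $\ell$. We may thus extract the
factor $e^{-2(\kappa-\epsilon)\ell}$, at the price of a weight
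$e^{(\kappa-\epsilon)|z|}$ on each line of $\pi\cup\pi'$.

Bound each line outside the tree by its supremum. By Eq.~(\ref{lines}) this
costs $K\epsilon^{1-\nu}$ for a weighted $C$-line and $K$ for any other line.
Then sum over the displacements along the tree lines. This costs $K/\epsilon$
for a weighted line and $K$ for an unweighted one. For one line of $\pi$ the
vertical displacement is fixed by the others, so that line costs only $K$. If
$\tau$ tree lines and $\tau'$ $C$-lines are weighted, the total cost is
\begin{equation}
K^{j+1}\,\epsilon^{-(\tau-1)}\,\epsilon^{-(\nu-1)\tau'},\qquad
\tau,\tau'\le j+1 .
\end{equation}
This proves the first case of Eq.~(\ref{graph}). Since $\nu-1\ge1/2$, it also
proves the second case unless $\tau=\tau'=j+1$.

Suppose that $\tau=\tau'=j+1$. A simple path has at most $j+1$ lines, so
$\pi'$ consists of $C$-lines and visits every vertex. Then $\pi$ is the whole
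tree. If the two paths visit the vertices in the same order, the graph is the
ladder. Otherwise some line of $\pi'$ leads from a vertex $y$ to a vertex $y'$
that precedes $y$ on $\pi$. Form two new walks from $o$ to $o'$. The first
follows $\pi$ up to $y'$ and then $\pi'$. The second follows $\pi'$ up to $y$
and then $\pi$. They share no line, and neither uses the $C$-line $yy'$.
Placing the weights on these walks leaves at most $j$ weighted $C$-lines,
while the tree costs at most $K^{j+1}\epsilon^{-j}$. This completes the proof
of Eq.~(\ref{graph}).

Combining Eqs.~(\ref{Dj})--(\ref{udom}) with Eq.~(\ref{graph}), we find
\begin{equation}\label{Dbound}
|D_j(k)|\le K^{j+1}(j+1)^j\,\epsilon^{1-\nu(j+1)}\,
e^{-2(\kappa-\epsilon)(k-1)} .
\end{equation}
For $j<L$ we choose $\epsilon=\epsilon_0(j+1)/L$ and sum over $k>L$. The
result is
\begin{equation}\label{fjbound}
|f_j(L)|\le\frac{K^{j+1}}{(j+1)^{(\nu-1)(j+1)}}\,
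L^{\nu(j+1)-1}e^{-2\kappa L},\qquad j<L .
\end{equation}
Thus the factorial growth of the number of graphs is more than compensated up
to order $L$.

Next we compute $f_j(L)$ for fixed $j$ and large $L$. With
$\epsilon=\epsilon_0/k$, Eq.~(\ref{graph}) shows that the graphs other than
the ladder contribute $O(k^{\nu(j+1)-3/2}e^{-2\kappa k})$ to $D_j(k)$. For the
ladder we need the slab propagator. Solving the three-term recursion in $z$
gives, for $z\le z'$,
\begin{equation}\label{slab}
\tilde G(\q;z,z')=\frac{e^{-\omega(z'-z)}}{2\sinh\omega}\,
\frac{(1-\rho e^{-2\omega(z-1)})(1-\rho'e^{-2\omega(k-z')})}
{1-\rho\rho'e^{-2\omega(k-1)}},\qquad
\rho=\frac{u+e^{-\omega}}{u+e^{\omega}},
\end{equation}
where $\rho'$ is defined in the same way from $u'$. One link of the ladder,
summed over its lateral displacement, is
\begin{equation}
\Pi(z,z')=\sum_{x_\parallel}\tilde G\,\tilde C
=\sigma^2\int\frac{d^r\q}{(2\pi)^r}\,
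\tilde G(\q;z,z')\Bigl(-\frac{\partial}{\partial m^2}\Bigr)\tilde G(\q;z,z').
\end{equation}
Here $\partial_{m^2}=(2\sinh\omega)^{-1}\partial_\omega$. The last fraction in
the expression for $\tilde G$ has a uniformly bounded $\omega$-derivative.
Also $\omega=\kappa+\q^2/(2s)+O(\q^4)$. As $\ell=z'-z\to\infty$, Laplace's
method therefore gives, uniformly in the remaining variables,
\begin{equation}\label{link}
\Pi(z,z')=\frac{\gamma\,\ell^{\nu-1}}{\Gamma(\nu)}\,e^{-2\kappa\ell}
\Bigl[(1-\rho e^{-2\kappa(z-1)})^2(1-\rho'e^{-2\kappa(k-z')})^2+o(1)\Bigr].
\end{equation}
We used $\gamma/\Gamma(\nu)=\sigma^2(s/4\pi)^{r/2}/(8s^3)$. From now on $\rho$
and $\rho'$ are evaluated at $\omega=\kappa$.

The ladder equals $\sum_{z_1,\dots,z_j}\Pi(1,z_1)\cdots\Pi(z_j,k)$. Multiply
it by $e^{2\kappa(k-1)}k^{1-\nu(j+1)}$ and set $z_i=k\zeta_i$. We obtain a
Riemann sum on $[0,1]^j$. Its summand is bounded, because
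$\Pi\le Kk^{\nu-1}e^{-2\kappa|z-z'|}$ by Eq.~(\ref{lines}). For almost every
$\zeta$ outside the simplex $0<\zeta_1<\dots<\zeta_j<1$, the summand tends to
zero exponentially. Inside the simplex Eq.~(\ref{link}) applies. By bounded
convergence and Dirichlet's integral, the limit is
\begin{equation}
(1-\rho)^2(1-\rho')^2\,\frac{\gamma^{j+1}}{\Gamma(\nu j+\nu)} .
\end{equation}
Equation (\ref{udom}) allows us to take this limit under the integrals over
$u$ and $u'$. Since $\int_0^\infty(1-\rho)^2du=4s^2e^{-\kappa}$, summing over
$k>L$ gives
\begin{equation}\label{fj}
f_j(L)=-8s^3e^{-\kappa(2L+1)}\,L^{\nu(j+1)-1}
\Bigl[\frac{(-1)^j\gamma^{j+1}}{\Gamma(\nu j+\nu)}+o(1)\Bigr].
\end{equation}
The error is uniform for bounded $\sigma$, since the ladder is homogeneous in
$\sigma$. For $j=0$ this agrees with Eq.~(\ref{gauss}).

We can now sum the series. Let $X$ be bounded and let $\sigma$ lie in a
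compact subset of $(0,\infty)$; the constants may now depend on these ranges.
Take $n=L-1$ in Eq.~(\ref{fremainder}). Since $\lambda n\le KL^{-1/2}$, the
remainder is at most $(2L+2)(KL^{-1/2})^{L-1}$, which is $o(|f_0(L)|)$. By
Eq.~(\ref{fjbound}),
$|\lambda^jf_j/f_0|\le K^{j+1}(j+1)^{-(j+1)/2}$ for all $j\le n$, and this
bound is summable. Dominated convergence and Eq.~(\ref{fj}) give our first
result.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $d\ge2$, $r\in\{0,1\}$ and
$m>0$. As $L\to\infty$,
\begin{equation}\label{main1}
\frac{f(L)}{f_0(L)}-\Phi_\nu(X)\longrightarrow0,\qquad
\Phi_\nu(X)=\Gamma(\nu)\sum_{j=0}^\infty\frac{(-X)^j}{\Gamma(\nu j+\nu)}
=\Gamma(\nu)E_{\nu,\nu}(-X),
\end{equation}
uniformly for bounded $X=\gamma\lambda L^\nu\geq0$ and for $\sigma$ in compact
subsets of $(0,\infty)$.}
\medskip

Here $E_{\alpha,\beta}$ is the Mittag-Leffler function. For $0<\alpha<2$ and
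$X\to+\infty$ it satisfies \cite[Theorem 1.4]{podlubny}
\begin{equation}
E_{\alpha,\beta}(-X)=\frac{X^{-1}}{\Gamma(\beta-\alpha)}
-\frac{X^{-2}}{\Gamma(\beta-2\alpha)}+O(X^{-3}).
\end{equation}
For $r=1$, which includes the delta-correlated field in $d=2$ and the columnar
field in $d=3$, we therefore have
\begin{equation}
X=\frac{\lambda\sigma^2L^{3/2}}{32\,s^{5/2}},\qquad\Phi_{3/2}(0)=1,\qquad
\Phi_{3/2}(X)=-\frac3{8X^2}+O(X^{-3}).
\end{equation}
So there is an $X_1$ such that $\Phi_{3/2}<0$ on $[X_1,\infty)$. Recall that
$f_0<0$. For large $L$, the force is attractive at small $X$ and repulsive on
any fixed interval $[X_1,X_2]$. The reversal can be produced by increasing $L$
at fixed $\sigma$ and small $\lambda$. It can also be produced by increasing
$\sigma$ alone, for instance at $\lambda=L^{-3/2}$.

For a layered field in any dimension,
\begin{equation}\label{layered}
X=\frac{\lambda\sigma^2L^2}{8s^3},\qquad
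\Phi_2(X)=\frac{\sin\sqrt X}{\sqrt X},
\end{equation}
and attraction alternates with repulsion.

\section{Fluctuation-induced force in arbitrary dimension}\label{sec:hop}

We return to the delta-correlated field, $r=d-1$, with any $d\ge2$. The
rescaling $\varphi\to\sqrt J\varphi$, $h\to h/\sqrt J$ does not change $f$.
It turns the action into
\begin{equation}\label{rescaled}
S=\sum_x\Bigl(\frac{\varphi^2}2+\frac g{4!}\varphi^4+h\varphi\Bigr)
-J\sum_{\langle xy\rangle}\varphi(x)\varphi(y),\qquad
g=\lambda J^2,\qquad v=\E h^2=\sigma^2J .
\end{equation}
We fix $g>0$, which need not be small, and expand in the hopping parameter
$J\le1/(4d)$. Constants may now depend on $d$, $g$, the order of the expansion
and an upper bound for $v$.

The remainder is controlled as in Sec.~\ref{sec:model}. Now
$A=1-J\mathcal A$, where $\mathcal A$ is the adjacency matrix, and
Eq.~(\ref{compare}) holds with $2$ in place of $m^{-2}$. Let $\varphi_0$ solve
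the nonlinear Langevin equation at $J=0$. Define $\varphi_k$, with zero
initial data, by
\begin{equation}
\Bigl(\partial_t+1+\frac g2\varphi_0^2\Bigr)\varphi_k=\mathcal A\varphi_{k-1}
-\frac g6\sum_{\substack{k_1+k_2+k_3=k\\k_1,k_2,k_3<k}}
\varphi_{k_1}\varphi_{k_2}\varphi_{k_3}.
\end{equation}
By induction all the norms $\|\varphi_k\|_p$ are bounded uniformly in the
volume. The sum $\psi=\sum_{k<n}J^k\varphi_k$ has a residual with
$\|R\|_2\le KJ^n$. We apply Eq.~(\ref{compare}), let $t\to\infty$, and
integrate
$\partial_J\E\ln Z=\sum_{\langle xy\rangle}\E\langle\varphi(x)\varphi(y)\rangle$.
This shows that $W(k)$ differs from its Taylor polynomial of degree $n$ in $J$
by at most $KkJ^{n+1}$, for all $k$. At fixed $L$, the force can therefore be
expanded term by term, with remainder $O(J^{n+1})$.

Give each bond its own coupling. A monomial in these couplings is a
multigraph. Its coefficient in $\E\ln Z$ depends only on that multigraph, and
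it vanishes unless the multigraph is connected. It also vanishes unless every
site has even degree, because reversing $\varphi(x)$ and $h(x)$ reverses all
the couplings at $x$.

A multigraph that occupies $e$ layers has $\max(k-e,0)$ vertical positions in
a slab of thickness $k$. By Eq.~(\ref{force}), it contributes to $f(L)$ only
if $e\ge L+1$, and then it contributes minus its coefficient. Since all
degrees are even, it crosses each plane between occupied layers at least
twice. Its order is thus at least $2L$. Equality holds only for a vertical
segment of $L+1$ sites with every bond doubled. Hence
\begin{equation}\label{leading}
f(L)=-J^{2L}\bigl[c_L(v)+O(J)\bigr],
\end{equation}
where $c_L$ is the coefficient of $J_1^2\cdots J_L^2$ in $\E\ln Z$ for a chain
of $L+1$ sites.

To compute $c_L$, consider one site with the weight
$\exp[-(1-\eta)\varphi^2/2-g\varphi^4/4!+h\varphi]$; the sign of $h$ is
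immaterial. Put
\begin{equation}
\mu(h)=\langle\varphi\rangle,\qquad
\chi(\eta,v)=\E\mu'(h),\qquad Q(\eta,v)=\E\mu(h)^2 .
\end{equation}
Gaussian integration by parts shows that the gradient of the single-site
$\E\ln Z$ with respect to $(\eta,v)$ is $\frac12(\chi+Q,\chi)$. Now let each
site $i$ of the chain have its own parameters $(\eta_i,v_i)$. Let $Z'$ be the
partition function without the first site. At $J_1=0$ the first site is
independent of the others, so the coefficient of $J_1^2$ is
\begin{equation}
\frac12\,\E\bigl[\langle\varphi(1)^2\rangle\langle\varphi(2)^2\rangle
-\langle\varphi(1)\rangle^2\langle\varphi(2)\rangle^2\bigr]
=\Bigl[\chi(\eta_1,v_1)\frac\partial{\partial\eta_2}
+Q(\eta_1,v_1)\frac\partial{\partial v_2}\Bigr]\E\ln Z' .
\end{equation}
Apply the same identity to $Z'$. The derivatives with respect to
$(\eta_2,v_2)$ then act only on the new factors $\chi$ and $Q$. Continuing
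along the chain, and setting $\eta=0$ at the end, gives
\begin{equation}\label{cL}
c_L=\frac12\,(\chi+Q,\ \chi)\;T^{L-1}\begin{pmatrix}\chi\\Q\end{pmatrix},
\qquad
T=\frac{\partial(\chi,Q)}{\partial(\eta,v)}
=\begin{pmatrix}a+b&b\\c&a\end{pmatrix}.
\end{equation}
Here $a=\partial_vQ$, $b=\partial_v\chi$ and $c=\partial_\eta Q$. The identity
$\partial_\eta\chi=a+b$ is the equality of the mixed derivatives of the
single-site $\E\ln Z$. For $g=0$ one finds $c_L=\frac12+Lv$, in agreement with
Eq.~(\ref{gauss}).

The diagonal entries of $T$ are $\partial_v\E\langle\varphi^2\rangle$ and
$\partial_v\E\langle\varphi\rangle^2$. Both are positive, because
$\langle\varphi^2\rangle$ and $\langle\varphi\rangle^2$ increase with $|h|$.
At $v=0$ they equal $\frac12\langle\varphi^2;\varphi^2\rangle>0$ and
$\chi^2>0$. At $v=0$ we also have $Q=c=0$, so that
\begin{equation}\label{small}
c_L(0)=\tfrac12\chi^2(a+b)^{L-1}>0 .
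\end{equation}

For large $v$, write $h=\sqrt v\,\xi$ with $\xi$ a standard Gaussian variable.
Using $\partial_\eta\mu=\frac12\mu''+\mu\mu'$ and integrating by parts, we get
\begin{equation}
a=\frac{\E[(\xi^2-1)\mu^2]}{2v},\qquad
b=\frac{\E[(\xi^3-3\xi)\mu]}{2v^{3/2}},\qquad
c=\frac{2\,\E[\xi\mu^3]}{3\sqrt v}+a-\E\mu'^2 .
\end{equation}
By Laplace's method, the odd function $\mu$ satisfies $\mu(h)\sim\alpha h^{1/3}$
as $h\to+\infty$, with $\alpha=(6/g)^{1/3}$. The Brascamp-Lieb inequality
\cite{bl} bounds the variance of a one-dimensional density $e^{-U}$ with
$U''\ge1$ by one. Hence $0<\mu'\le1$, and
$\E\mu'^2\le\chi=v^{-1/2}\E[\xi\mu]\to0$. Let $M_p=\E|\xi|^p$, so that
$M_{p+2}=(p+1)M_p$. Dominated convergence gives
\begin{equation}\label{large}
a\sim\tfrac13\alpha^2M_{2/3}\,v^{-2/3},\qquad
b\sim-\tfrac13\alpha M_{4/3}\,v^{-4/3},\qquad
c\to\tfrac23\alpha^3 .
\end{equation}

The discriminant of $T$ is $b^2+4bc$. It is nonnegative at $v=0$, and by
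Eq.~(\ref{large}) it is negative for large $v$. Let $v_*$ be its last zero.
For $v>v_*$ the eigenvalues of $T$ are $\sqrt{\det T}\,e^{\pm i\theta}$, with
\begin{equation}
\tan\theta=\frac{\sqrt{-b^2-4bc}}{2a+b},\qquad0<\theta<\frac\pi2 .
\end{equation}
The angle is continuous in $v$ and tends to zero as $v\downarrow v_*$. By
Eq.~(\ref{large}) and the inequality $M_{4/3}\ge M_{2/3}^2$,
\begin{equation}
\lim_{v\to\infty}\tan\theta=\frac{\sqrt{2M_{4/3}}}{M_{2/3}}
\ge\sqrt2>\tan\frac{3\pi}{10}.
\end{equation}

For each integer $l$ with $1\le l\le3(L-1)/10$, there is therefore a first
value $v_l>v_*$ at which $(L-1)\theta=l\pi$. These values increase with $l$.
At $v_l$ the matrix $T$ has distinct eigenvalues with equal $(L-1)$th powers,
so $T^{L-1}$ is a multiple of the identity. Equation (\ref{cL}) becomes
\begin{equation}
c_L(v_l)=(-1)^l\,(\det T)^{(L-1)/2}\,\bigl(\tfrac12\chi^2+\chi Q\bigr).
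\end{equation}
By Eq.~(\ref{small}) we can also choose $v_0\in(0,v_1)$ with $c_L(v_0)>0$.
Applying Eq.~(\ref{leading}) at these finitely many points gives our second
result.

\medskip\noindent\textbf{Theorem 2.} \emph{Let the random field be delta
correlated, and let $d\ge2$, $g>0$ and $L\ge5$. Put
$n_L=\lfloor3(L-1)/10\rfloor$. There are $J_0>0$ and
$0<v_0<v_1<\dots<v_{n_L}$ such that, for $0<J<J_0$, the model with
$m^2=J^{-1}-2d$ and $\lambda=gJ^{-2}$ satisfies
\begin{equation}\label{main2}
\operatorname{sign}f(L)\Big|_{\sigma^2=v_l/J}=(-1)^{l+1},
\qquad l=0,1,\dots,n_L .
\end{equation}
In particular, at fixed $m$, $\lambda$ and $L$, the force changes sign at
least $n_L$ times as $\sigma$ increases.}

\section{Conclusions}\label{sec:con}

We have proved that a quenched random field can make two identical Dirichlet
boundaries repel each other. At weak coupling the force is given by the
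Mittag-Leffler law (\ref{main1}), for any positive mass. At small hopping it
changes sign repeatedly in every dimension, and the number of changes grows at
least linearly with the thickness.

The matrix $T$ shows the mechanism. A boundary perturbs both the local
stiffness and the variance of the effective field. A softer medium transmits a
larger random field, which is the entry $c$. Through the quartic term, a
larger random field makes the medium stiffer, which is the entry $b$. This
negative feedback produces the oscillation, and it is absent from the Gaussian
model, where $b=0$.

The parity rule of Ref.~\cite{rss} does not hold in the lattice model. At
fixed $L$, $m$ and $\sigma$ we have $f_0<0$, and Eq.~(\ref{remainder}) shows
that $f\to f_0$ as $\lambda\to0$. The force is thus attractive for small
$\lambda>0$, whatever the parity of $\lfloor m^2/\sigma^2\rfloor$. An
alternation of signs does occur, but it is governed by $(L-1)\theta$ in
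Theorem 2 and by $\sqrt X$ in Eq.~(\ref{layered}).

Our results have limits. Theorem 1 allows an arbitrarily long correlation
length $1/\kappa$, but it concerns thicknesses much larger than that length,
where the force is exponentially small. It does not describe $L\to\infty$ at
fixed $\lambda$, and we have not removed the cutoff. For a delta-correlated
field in $d\ge3$, the reversal is proved only at small hopping. In $d=3$ the
ladder formally has $\nu=1$ and sums to $e^{-X}$, which has no zero. This
suggests a different behavior at small mass, but our estimates do not cover
that case. The sign of the force at a bulk critical point also remains open.

\end{document}
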